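\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notations}
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\bfT}{\mathbb{T}}
\newcommand{\bfF}{\mathbb{F}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\id}{\mathrm{Id}}

\title{Contraction and freeness for typed decorated rooted trees:\\
proofs by triangularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Foissy proved that contraction of subtrees identifies a Connes--Kreimer Hopf
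algebra of typed decorated trees with one of non-typed decorated trees. We give
a direct proof: among the sets of edges which index the terms of the contraction
map there is a smallest one, and this makes the map triangular. No rigidity
theorem, enveloping algebra or duality is needed. A second, independent,
triangularity argument gives at once his two freeness theorems for the grafting
products, and then the operad of multiple pre-Lie algebras. All the proofs are
valid over any commutative ring.
\end{abstract}

\section*{Introduction}

Rooted trees with a type on each edge and a decoration on each vertex are the
combinatorial support of the renormalisation theory of Bruned, Hairer and
Zambotti \cite{BHZ}. Let $\T$ be the set of types and $\D$ the set of
decorations. To a family of scalars $\lambda=(\lambda_t)_{t\in\T}$, Foissy
\cite{Foissy} attaches a Hopf algebra $\h_{\D,\T}^{CK_\lambda}$. It is defined
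like that of Connes and Kreimer \cite{CK}, except that cutting an edge of type
$t$ produces a factor $\lambda_t$. His main theorem
\cite[Proposition 4.7]{Foissy} states that types can be traded for decorations.
Fix $t_0\in\T$, and let $\D'$ be the set of typed trees in which no edge of type
$t_0$ starts at the root. Splitting a forest into elements of $\D'$ in all
possible ways, and contracting the pieces, gives a Hopf algebra morphism
\[\Psi_{t_0}^*:\h_{\D,\T}^{CK_\lambda}\longrightarrow\h_{\D'}^{CK},\]
which is bijective exactly when $\lambda_{t_0}\neq0$.

The proof in \cite{Foissy}, the only one we know of, is written over a field of
characteristic zero and takes place on the dual side. A nonassociative
permutative coproduct is constructed, so that Livernet's rigidity theorem
\cite{Livernet} yields a free pre-Lie algebra. This algebra is identified with
non-typed trees by the theorem of Chapoton and Livernet \cite{CL}. The
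isomorphism is extended to enveloping algebras by the Guin--Oudom construction
\cite{OG}, then transposed for a pairing given by numbers of symmetries.
Finally, infinite sets $\D$ and $\T$ are reduced to finite ones.

We show that all these steps can be omitted (Theorem \ref{main}). Compatibility
with the coproducts is an exchange of two sums, of the kind found in the work of
Calaque, Ebrahimi-Fard and Manchon \cite{CEM}. Bijectivity comes from one
observation (Lemma \ref{smallest}). Every splitting of a forest must cut the
edges reached from a root through edges of type $t_0$ only. Cutting just these
edges is already a splitting, and the forest can be recovered from the result.
So $\Psi_{t_0}^*$ is triangular, with powers of $\lambda_{t_0}$ on the diagonal.

The other structure theorems of \cite{Foissy} concern grafting. Typed trees form
the free $\T$-multiple pre-Lie algebra on $\D$, which describes the
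corresponding operad \cite[Corollary 2.7, Theorem 2.9]{Foissy}. For a suitable
linear combination of the grafting products, they also form the free pre-Lie
algebra on $\D'$ \cite[Corollary 3.2]{Foissy}. The first result is obtained there
from a typed Guin--Oudom extension, the second one from rigidity. A version of
the first one was proved by Bruned, Chandra, Chevyrev and Hairer
\cite[Proposition 4.21]{BCCH} along the lines of \cite{CL}; related freeness
theorems are in \cite{DF,Foissy2}. We obtain both as special cases of Theorem
\ref{free}. The ingredients of its proof are classical for non-typed trees.
Reordering right factors goes back to the monomial bases of
\cite{AG,Segal,DL}, induction on the number of edges at the root is used in
\cite{CL,Foissy}, and triangularity of monomials with respect to trees appears
in \cite{AlKaabi}, following Ebrahimi-Fard and Manchon. What we add is to count
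only the edges at the root whose type lies in a chosen subset of $\T$.

The first section fixes the vocabulary, the second one deals with grafting, and
the third one proves the main theorem. The last two sections are independent of
each other, and neither relies on any of the results quoted above.

\begin{notation}
\begin{itemize}
\item $\K$ is a nonzero commutative ring. If $\K$ is a field, ``invertible''
means ``nonzero'', and we get the statements of \cite{Foissy}.
\item $\D$ and $\T$ are nonempty sets, possibly infinite.
\item Statements of \cite{Foissy} are numbered as in the arXiv version.
\end{itemize}
\end{notation}

\section{Typed decorated trees}

\begin{defi}
A typed decorated forest is a finite rooted forest $F$ with a map from its set
of vertices $V(F)$ to $\D$ and a map $\type$ from its set of edges $E(F)$ to
$\T$. Edges are oriented away from the roots.
\begin{enumerate}
\item $\bfF_{\D,\T}$ is the set of isomorphism classes of such forests, the
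empty forest $1$ included, and $\bfT_{\D,\T}$ is the subset of trees. They are
bases of free $\K$-modules denoted by $\h_{\D,\T}$ and $\g_{\D,\T}$, graded by
the number of vertices.
\item For $S\subseteq\T$ and a tree $T$, let $\alpha_S(T)$ be the number of edges
which start at the root of $T$ and have their type in $S$. We put
\[\bfT_{\D,\T}^{(S)}=\{T\in\bfT_{\D,\T}\mid\alpha_S(T)=0\},\]
and we write $\bfT_{\D,\T}^{(t_0)}$ when $S=\{t_0\}$.
\end{enumerate}
\end{defi}

Sums over vertices or edges are computed on a representative of the isomorphism
class. When there is a single type, the forests are said to be non-typed and the
index $\T$ is dropped.

\section{Multiple pre-Lie algebras}

\subsection{Grafting products}

\begin{defi}
Let $S$ be a set. An $S$-multiple pre-Lie algebra is a $\K$-module with bilinear
products $*_s$, $s\in S$, such that for all $s,t\in S$ and all $x,y,z$:
\begin{equation}\label{prelie}
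(x*_sy)*_tz-(x*_tz)*_sy=x*_s(y*_tz)-x*_t(z*_sy).
\end{equation}
If $S$ has one element, this is a pre-Lie algebra.
\end{defi}

For trees $T,T'$ and $t\in\T$, let $T\bullet_tT'$ be the sum, over $v\in V(T)$,
of the trees obtained by adding an edge of type $t$ from $v$ to the root of
$T'$. Then $(T\bullet_sT')\bullet_tT''-T\bullet_s(T'\bullet_tT'')$ is the sum of
all the ways to graft both $T'$ and $T''$ on vertices of $T$, with types $s$ and
$t$ respectively. This is symmetric in $(s,T')$ and $(t,T'')$, so the products
$\bullet_t$ satisfy \eqref{prelie}. As \eqref{prelie} is bilinear in
$(*_s,*_t)$, so does any family of linear combinations of the $\bullet_t$.

\subsection{Freeness}

\begin{theo}\label{free}
Let $S\subseteq\T$ be nonempty. For each $s\in S$, let $*_s$ be the sum of
$\bullet_s$ and of a finite linear combination of products $\bullet_t$ with
$t\notin S$. Then $(\g_{\D,\T},(*_s)_{s\in S})$ is the free $S$-multiple pre-Lie
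algebra on $\bfT_{\D,\T}^{(S)}$.
\end{theo}

\begin{proof}
Let $L$ be this free algebra, graded by giving each generator its number of
vertices as degree. Let $\pi:L\to\g_{\D,\T}$ be the morphism which fixes the
generators. We assume that $\pi$ is bijective in degrees $<n$, and prove that it
is bijective in degree $n$.

Let $T$ be a tree with $n$ vertices and $k=\alpha_S(T)$. Remove the $k$ edges
counted by $\alpha_S(T)$. This leaves a tree $X\in\bfT_{\D,\T}^{(S)}$ containing
the root, and branches $T_1,\ldots,T_k$, formerly attached with types
$s_1,\ldots,s_k\in S$. Giving $T$ is the same as giving $X$ and the multiset of
the pairs $(s_i,T_i)$. We choose an order on these pairs and put
\begin{equation}\label{word}
w_T=(\ldots(X*_{s_1}y_1)\ldots)*_{s_k}y_k\in L_n,
\qquad\text{where }y_i=\pi^{-1}(T_i).
\end{equation}

\textit{The elements $w_T$ span $L_n$.} By expanding left factors, any monomial
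of $L_n$ has the form $(\ldots(X*_{s_1}y_1)\ldots)*_{s_k}y_k$, with $X$ a
generator and the $y_i$ homogeneous of degrees $<n$. We show by induction on $k$
that any such element lies in the span of the $w_T$. By multilinearity, we can
assume that each $y_i$ is the preimage of a tree. By \eqref{prelie}, exchanging
two consecutive pairs $(s_i,y_i)$ changes the element by two terms of the same
form, with $k-1$ in place of $k$. After finitely many exchanges, we reach one of
the $w_T$.

\textit{The elements $\pi(w_T)$ form a basis in degree $n$.} Expand the $k$
products in $\pi(w_T)$. The $i$-th grafting raises $\alpha_S$ by one if it is
made on the root with type $s_i$, and leaves $\alpha_S$ unchanged otherwise.
Hence $\pi(w_T)-T$ is a linear combination of trees $T'$ with
$\alpha_S(T')<\alpha_S(T)$, and the family $(\pi(w_T))$ is unitriangular in the
basis of trees.

A linear map which sends a spanning family to a basis is bijective.
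\end{proof}

\begin{cor}\label{corfree}
\begin{enumerate}
\item $(\g_{\D,\T},(\bullet_t)_{t\in\T})$ is the free $\T$-multiple pre-Lie
algebra on the trees with one vertex, that is, on $\D$.
\item Let $\bullet_\lambda=\sum\lambda_t\bullet_t$ be a finite linear
combination, with $\lambda_{t_0}$ invertible. Then $(\g_{\D,\T},\bullet_\lambda)$
is the free pre-Lie algebra on $\bfT_{\D,\T}^{(t_0)}$.
\end{enumerate}
\end{cor}

\begin{proof}
1. Take $S=\T$. 2. Take $S=\{t_0\}$ and
$*_{t_0}=\lambda_{t_0}^{-1}\bullet_\lambda$. Multiplying the product by an
invertible scalar does not affect freeness.
\end{proof}

\subsection{The operad}

For a nonempty finite set $A$, let $\mathcal{P}_\T(A)$ be the free module on the
typed trees with vertex set $A$. Let $T,T'$ be typed trees on disjoint sets and
$a\in V(T)$. We define $T\circ_aT'$ by replacing $a$ with $T'$. The edge which
ended at $a$, if any, now ends at the root of $T'$. Each edge which started at
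$a$ now starts at some vertex of $T'$, and we sum over all choices. All edges
keep their types.

\begin{cor}
$(\mathcal{P}_\T,\circ)$ is the operad of $\T$-multiple pre-Lie algebras. The
product of index $t$ corresponds to the tree with a single edge, of type $t$,
from $1$ to $2$.
\end{cor}

\begin{proof}
The component on $A$ of this operad is the multilinear part of the free algebra
on $A$, and its compositions are the substitutions. By Corollary \ref{corfree},
this component is $\mathcal{P}_\T(A)$. If $a$ is the only vertex of $T$, then
$T\circ_aT'=T'$. Moreover, for trees $U,U',T'$ on disjoint sets,
\[(U\bullet_tU')\circ_aT'=\begin{cases}
(U\circ_aT')\bullet_tU'&\text{if }a\in V(U),\\
U\bullet_t(U'\circ_aT')&\text{if }a\in V(U').
\end{cases}\]
Indeed, on both sides the new edge starts at any vertex of
$(V(U)\setminus\{a\})\sqcup V(T')$ in the first case, and at any vertex of $U$ in
the second case, while the other edges are treated in the same way. By induction
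on multilinear monomials, $T\mapsto T\circ_aT'$ is the substitution of $T'$ for
$a$.
\end{proof}

\section{Hopf algebraic structures}

In this section, $t_0\in\T$ and $\lambda=(\lambda_t)_{t\in\T}$ is any family of
scalars, with no condition on its support. We put $\D'=\bfT_{\D,\T}^{(t_0)}$ and,
for any set $C$ of edges of a forest,
\[\lambda_C=\prod_{e\in C}\lambda_{\type(e)}.\]

\subsection{The Connes--Kreimer coproduct}

A \emph{trunk} of a forest $F$ is a set $I\subseteq V(F)$ which contains all the
ancestors of its elements. We denote by $I^c$ its complement and by $\partial I$
the set of edges from $I$ to $I^c$. The Hopf algebra $\h_{\D,\T}^{CK_\lambda}$ is
$\h_{\D,\T}$, with disjoint union as product and with the coproduct
\[\Delta^{CK_\lambda}(F)=\sum_{I\text{ trunk of }F}\lambda_{\partial I}\,
F_{|I}\otimes F_{|I^c}.\]
This is the coproduct of \cite{Foissy}: for a tree $T$, the trunks $V(T)$ and
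$\emptyset$ give $T\otimes1$ and $1\otimes T$, and $I\mapsto\partial I$ is a
bijection from the other trunks to the admissible cuts.

The Hopf algebra axioms can be read on this formula. It is multiplicative. Both
iterated coproducts of $F$ are the sum, over pairs of trunks $I\subseteq J$, of
$\lambda_{\partial I\cup\partial J}\,F_{|I}\otimes F_{|J\setminus I}\otimes
F_{|J^c}$. The counit is the coefficient of $1$, and the bialgebra is graded and
connected, so it has an antipode. With a single type, of weight $1$, and
decorations in $\D'$, we get the usual Hopf algebra $\h_{\D'}^{CK}$, whose
coproduct is written $\Delta^{CK}$.

\subsection{Contractions}

\begin{defi}
Let $F\in\bfF_{\D,\T}$ and $C\subseteq E(F)$. The blocks of $C$ are the trees
which remain when the edges of $C$ are deleted from $F$. We call $C$ a splitting
of $F$ if all its blocks belong to $\D'$. In this case, $F_C\in\bfF_{\D'}$ is the
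non-typed forest whose vertices are the blocks, each one decorated by itself, and
whose set of edges is $C$. We define a linear map
$\Psi_{t_0}^*:\h_{\D,\T}\to\h_{\D'}$ by
\[\Psi_{t_0}^*(F)=\sum_{C\text{ splitting of }F}\lambda_C\,F_C.\]
\end{defi}

A partition of $F$ into subtrees is determined by the set of edges joining
distinct parts, so this is the map of \cite[Proposition 4.7]{Foissy}.

For $F\in\bfF_{\D,\T}$, let $C_0(F)$ be the set of edges $e$ such that the path
from a root up to $e$, including $e$, has only edges of type $t_0$. For
$G\in\bfF_{\D'}$, let $\widehat G\in\bfF_{\D,\T}$ be obtained by replacing each
vertex of $G$ with the tree which decorates it, and each edge of $G$ with an edge
of type $t_0$ between the \emph{roots} of the two corresponding trees.

\begin{lemma}\label{smallest}
\begin{enumerate}
\item $C_0(F)$ is a splitting of $F$, and is contained in every splitting of $F$.
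\item The maps $F\mapsto F_{C_0(F)}$ and $G\mapsto\widehat G$ are inverse
bijections between $\bfF_{\D,\T}$ and $\bfF_{\D'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The roots of the blocks of $C$ are the roots of $F$ and the ends of the edges
of $C$. So $C$ is a splitting if, and only if, it contains every edge of type
$t_0$ which starts at a root of $F$ or at the end of an edge of $C$. The set
$C_0(F)$ has this property. By induction along paths, any set with this property
contains $C_0(F)$.

2. Each edge of $C_0(F)$ has type $t_0$ and joins the roots of two blocks of
$C_0(F)$. Hence $\widehat G=F$ for $G=F_{C_0(F)}$. Conversely, let
$G\in\bfF_{\D'}$, and let $C$ be the set of edges of $\widehat G$ which come from
$G$. Its blocks are the decorations of $G$, so $C$ is a splitting and
$(\widehat G)_C=G$. By the first point, $C_0(\widehat G)\subseteq C$. Each edge of
$C$ is reached from a root through edges of $C$, which all have type $t_0$, so
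$C=C_0(\widehat G)$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{theo}\label{main}
The map $\Psi_{t_0}^*:\h_{\D,\T}^{CK_\lambda}\to\h_{\D'}^{CK}$ is a Hopf algebra
morphism. It is bijective if, and only if, $\lambda_{t_0}$ is invertible.
\end{theo}

\begin{proof}
\textit{Morphism.} A splitting of a disjoint union is a splitting of each
factor, so $\Psi_{t_0}^*$ is an algebra morphism. It clearly preserves the
counit. If $C$ is a splitting of $F$, the trunks of $F_C$ correspond to the
trunks $I$ of $F$ which are unions of blocks, that is, such that
$\partial I\subseteq C$. For a fixed trunk $I$, the splittings containing
$\partial I$ are the sets $C'\sqcup\partial I\sqcup C''$, where $C'$ is a
splitting of $F_{|I}$ and $C''$ a splitting of $F_{|I^c}$, since the blocks of
this union are those of $C'$ and those of $C''$. Exchanging the sums over $C$ and
$I$:
\[\Delta^{CK}\circ\Psi_{t_0}^*(F)
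=\sum_{I,C',C''}\lambda_{C'}\lambda_{\partial I}\lambda_{C''}\,
(F_{|I})_{C'}\otimes(F_{|I^c})_{C''}
=(\Psi_{t_0}^*\otimes\Psi_{t_0}^*)\circ\Delta^{CK_\lambda}(F).\]
So $\Psi_{t_0}^*$ is a bialgebra morphism, hence a Hopf algebra morphism.

\textit{Sufficiency.} Assume that $\lambda_{t_0}$ is invertible. By Lemma
\ref{smallest}, the formula $\Theta(G)=\lambda_{t_0}^{-|E(G)|}\,\widehat G$
defines a linear bijection $\Theta:\h_{\D'}\to\h_{\D,\T}$, and
\[\Psi_{t_0}^*\circ\Theta(G)=G+N(G),\]
where $N(G)$ collects the splittings of $\widehat G$ which strictly contain
$C_0(\widehat G)$. The forests in $N(G)$ have more edges than $G$, and their
decorations have the same total number $n$ of vertices as those of $G$. Such a
forest has at most $n$ edges, so $N^{n+1}(G)=0$. Therefore $\id+N$ is bijective,
and so is $\Psi_{t_0}^*$, with inverse $\Theta\circ\sum_{k\geq0}(-N)^k$.

\textit{Necessity.} Let $T$ be a tree with a single edge, of type $t_0$. Its only
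splitting is $E(T)$, so $\Psi_{t_0}^*(T)=\lambda_{t_0}G$ for a tree $G$. If
$\Psi_{t_0}^*$ is bijective, then $T=\lambda_{t_0}(\Psi_{t_0}^*)^{-1}(G)$.
Comparing the coefficients of $T$ shows that $\lambda_{t_0}$ is invertible.
\end{proof}

\begin{example}
Take one decoration, $\T=\{0,1\}$ and $t_0=0$. Let $V_{ij}$ be the tree with two
edges at the root, of types $i$ and $j$. Let $L_{ij}$ be the ladder whose edges,
read from the root, have types $i$ and $j$. The elements of $\D'$ with at most
three vertices are the single vertex $x$, the tree $y$ with one edge of type $1$,
and $z=V_{11}$, $u=L_{10}$, $v=L_{11}$. We write $a(G_1,\ldots,G_k)$ for the
non-typed tree with root decorated by $a$ and branches $G_1,\ldots,G_k$. Then:
\begin{align*}
\Psi_0^*(V_{00})&=\lambda_0^2\,x(x,x),\\
\Psi_0^*(L_{00})&=\lambda_0^2\,x(x(x)),\\
\Psi_0^*(V_{01})&=\lambda_0\,y(x)+\lambda_0\lambda_1\,x(x,x),\\
\Psi_0^*(L_{01})&=\lambda_0\,x(y)+\lambda_0\lambda_1\,x(x(x)),\\
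\Psi_0^*(V_{11})&=z+2\lambda_1\,y(x)+\lambda_1^2\,x(x,x),\\
\Psi_0^*(L_{10})&=u+\lambda_0\,y(x)+\lambda_0\lambda_1\,x(x(x)),\\
\Psi_0^*(L_{11})&=v+\lambda_1\,y(x)+\lambda_1\,x(y)+\lambda_1^2\,x(x(x)).
\end{align*}
In each line, the first term comes from the smallest splitting, and the other
trees are first terms of earlier lines.
\end{example}

Over a field, the next statement is \cite[Corollary 4.5]{Foissy}.

\begin{cor}
If each of the families $\lambda$ and $\mu$ has an invertible coordinate, then
the Hopf algebras $\h_{\D,\T}^{CK_\lambda}$ and $\h_{\D,\T}^{CK_\mu}$ are
isomorphic.
\end{cor}

\begin{proof}
Let $\lambda_{t_0}$ and $\mu_{t_1}$ be invertible. Exchanging the types $t_0$ and
$t_1$ gives a bijection from $\bfT_{\D,\T}^{(t_0)}$ to $\bfT_{\D,\T}^{(t_1)}$, and
Theorem \ref{main} applies to both Hopf algebras.
\end{proof}

\end{document}
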